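\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\C{\mathbb C}\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}
\def\A{\mathbb A}\def\G{\mathbb G}
\def\SL{\mathrm{SL}}\def\PGL{\mathrm{PGL}}\def\SO{\mathrm{SO}}
\def\Aut{\mathrm{Aut}}\def\Out{\mathrm{Out}}\def\Hom{\mathrm{Hom}}
\def\Br{\mathrm{Br}}\def\Nrd{\mathrm{Nrd}}\def\tr{\mathrm{tr}}
\def\ov#1{\overline{#1}}\def\lra{\longrightarrow}
\def\git{/\!\!/}

\begin{document}
\title{On automorphisms of the character varieties\\ of free groups}
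\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We decide whether the $\SL(d,\C)$-character variety of a free group of rank $r\geq 2$ has continuous families of algebraic automorphisms. It does not, except when $d=r=2$ and the variety is $\C^3$. More precisely, there are finitely many automorphisms of any given degree, and all of them have algebraic integer coefficients. For an arbitrary semisimple group $G$ and $r\geq 3$, we show that the $G$-character variety admits no nontrivial action of a connected algebraic group, contains no cylinder, and has the Zariski cancellation property. We also show that there are only countably many conjugation-equivariant morphisms $G^r\to G$.
\end{abstract}
\tableofcontents

\section{Introduction}

For $r\geq 2$, let $F_r$ be the free group of rank $r$, and let $G$ be a nontrivial connected semisimple complex algebraic group. The \textbf{$G$-character variety} of $F_r$ is the affine variety
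\begin{equation}\label{X_e}
X=X_r(G)=R\git G,\qquad R=\Hom(F_r,G)=G^r,
\end{equation}
where $G$ acts by simultaneous conjugation. It is also the character variety of every punctured surface of Euler characteristic $1-r$, with no condition imposed at the punctures. Our main case is $G=\SL_d=\SL(d,\C)$ with $d\geq 2$.

The group $\Aut(X)$ of algebraic automorphisms receives homomorphisms from $\Out(F_r)$, from the finite group $\Hom(F_r,Z(G))$, and from the finite group of outer automorphisms of $G$. In this paper, we study how much larger $\Aut(X)$ can be.

\subsection{Discreteness of the automorphism group and the main results}

Earlier work points in two opposite directions. On the one hand, \`El'-Huti \cite{EH} showed that the automorphism groups of affine cubic surfaces of Markov type are discrete. March\'e and Simon \cite{MS} proved that the automorphism group of the $\SL_2$-character variety of a closed surface of genus at least three is a finite extension of the mapping class group.

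On the other hand, $X_2(\SL_2)$ is the affine space $\C^3$, whose automorphism group is infinite dimensional. The same is true of the automorphism group of the additive analogue $M_d^r\git \PGL_d$ of (\ref{X_e}), where $M_d$ denotes the space of $d\times d$ matrices. In fact, Reichstein \cite{Re} proved that for $r\geq d+1$ this group is transitive on each Luna stratum. Moreover, every $X_r(G)$ is an image of an affine space, because $G$ is generated by unipotent subgroups. Therefore, any two points of $X_r(G)$ lie on a polynomial curve, and arguments based on the logarithmic Kodaira dimension do not apply.

The action of $\Out(F_r)$ on $X_r(G)$ has been studied by Horowitz \cite{Ho}, Popov \cite{Po}, and many others. Nevertheless, as far as we know, the following question has not been answered for any $X_r(\SL_d)$ other than $\C^3$.

\begin{question}\label{main_q}
Is $\Aut(X_r(\SL_d))$ discrete, as for closed surfaces, or does it contain continuous families, as for $\C^3$ and for matrix invariants?
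\end{question}

\emph{Theorem~\ref{discrete_th} answers Question~\ref{main_q} for all $d$ and $r$: the affine space $\C^3$ is the only case with continuous families.}

\begin{definition}
Fix an embedding $G\subset \SL_N$ and generators $h_1,\ldots,h_s$ of $\C[X]$. The \textbf{degree} of $h\in\C[R]$ is the least degree of a polynomial in the matrix entries that represents it. The degree of a morphism $\varphi\colon X\to X$ is $\max_i\deg(\varphi^*h_i)$. The degree of a morphism $R\to G$ is the largest degree of its entries.
\end{definition}

\begin{theorem}[Geometric version]\label{discrete_th}
Let $X=X_r(\SL_d)$ with $(d,r)\neq(2,2)$.
\begin{enumerate}
\item[(1)] If $S$ is an irreducible variety and $f\colon X\times S\to X$ is a morphism such that every $f_s=f(\cdot,s)$ is an automorphism, then $f_s$ does not depend on $s$.
\item[(2)] For every $m$, there are only finitely many automorphisms of $X$ of degree at most $m$. In particular, $\Aut(X)$ is countable.
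\end{enumerate}
\end{theorem}

For $\gamma\in F_r$ and $1\leq i\leq d$, let $c_{i,\gamma}\in\C[X]$ be the function $\rho\mapsto \tr(\Lambda^i\rho(\gamma))$. These functions generate $\C[X_r(\SL_d)]$.

\begin{theorem}[Arithmetic version]\label{integral_th}
Let $X=X_r(\SL_d)$ with $(d,r)\neq(2,2)$. For every $\varphi\in\Aut(X)$, each $\varphi^*c_{i,\gamma}$ is a polynomial in the matrix entries whose coefficients are algebraic integers. In particular, $\varphi$ is defined over a number field.
\end{theorem}

Example~\ref{cyclotomic_ex} shows that this number field need not be $\Q$.

\begin{corollary}\label{nonlinear_cr}
If $(d,r)\neq (2,2)$, an automorphism of $X_r(\SL_d)$ whose iterates have bounded degree has finite order. If $r\geq 4$, the group $\Aut(X_r(\SL_d))$ is countable but is not linear over any field.
\end{corollary}

\begin{proof}
The first claim follows from Theorem~\ref{discrete_th}(2). For $r\geq 3$, the group $\Out(F_r)$ acts faithfully on $X_r(\SL_2)$ by \cite{Ho}, and hence on $X_r(\SL_d)$ via $\SL_2\subset\SL_d$. For $r\geq 4$, it contains $\Aut(F_3)$, which is not linear by \cite{FP}.
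\end{proof}

\noindent\textbf{Idea of the proof.}
Given a family of automorphisms parametrized by an affine curve $C$, we compactify $C$ and study the poles of the pulled back trace functions at the added points. The tautological representation of $F_r$ takes values in the elements of reduced norm one of a division algebra $D$ over $\C(X)$. A topological argument shows that the family does not change $D$. An element of $D((t))$ with a pole has a nonzero leading coefficient, whose reduced norm is nonzero as well. Therefore, an element of reduced norm one has no pole. It follows that the trace functions extend to the compact curve, so they are constant along it.

The use of division algebras in the study of word maps goes back at least to Borel \cite{Bo1}. Brauer classes on character varieties have been used, for other purposes, by Chinburg, Reid, and Stover \cite{CRS}.

\subsection{Arbitrary semisimple groups and equivariant maps}

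For a general $G$, we replace $D$ with an anisotropic twisted form of $G$. Such forms are no longer determined by a Brauer class, but they can still be controlled over $\A^1$ and $\G_m$. This is enough for the following result. Recall that a \textbf{cylinder} in a variety is a nonempty open subset isomorphic to $U\times\A^1$ for some variety $U$.

\begin{theorem}\label{general_th}
Let $X=X_r(G)$, where either $r\geq 3$, or $r=2$ and $G=\SL_d$ with $d\geq 3$.
\begin{enumerate}
\item[(1)] Every action of a connected linear algebraic group on $X$ is trivial.
\item[(2)] The variety $X$ contains no cylinder.
\item[(3)] If $Y$ is an affine variety, every isomorphism $X\times\A^n\cong Y\times\A^n$ covers an isomorphism $X\cong Y$.
\end{enumerate}
\end{theorem}

Every element of $F_r$ defines a word map $G^r\to G$ that commutes with conjugation. The next statement says that all such equivariant maps are rigid. It holds also for $G=\SL_2$ and $r=2$.

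\begin{theorem}\label{equivariant_th}
For every $G$, $r$, and $m$, there are only finitely many conjugation-equivariant morphisms $G^r\to G$ of degree at most $m$. If $G=\SL_d$, their entries are polynomials with algebraic integer coefficients.
\end{theorem}

\begin{remark}
We do not give generators for the countable groups in Theorem~\ref{discrete_th}; see Question~\ref{word_q}. For groups other than $\SL_d$, Theorem~\ref{general_th} excludes algebraic subgroups of positive dimension, but we do not prove that $\Aut(X)$ is countable.
\end{remark}

\section{Twisted forms and poles at infinity}

In Section~\ref{twist_sec}, we recall how a point of $X$ over a field determines a twisted form of $G$. In Section~\ref{pole_sec}, we show that anisotropy of this form rules out poles. In Section~\ref{aniso_sec}, we show that the form attached to the generic point of $X$ is anisotropic.

\subsection{Basic facts about the good locus}\label{twist_sec}

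Let $\ov G=G/Z(G)$. A representation $\rho\in R$ is \textbf{good} if its image lies in no proper parabolic subgroup and its centralizer is $Z(G)$. For $G=\SL_d$, this means that $\rho$ is irreducible. The good representations form a dense open subset $R^\circ\subset R$. Its image $X^\circ\subset X$ is open, and
\[
R^\circ\lra X^\circ
\]
is a $\ov G$-torsor, by Luna's slice theorem. We will need the following description of $X^\circ$.

\begin{theorem}[\cite{FL} for $\SL_d$, \cite{GLR} in general]\label{smooth_th}
If $r\geq 3$, or if $r=2$ and $G=\SL_d$ with $d\geq 3$, then $X^\circ$ is the smooth locus of $X$.
\end{theorem}

In particular, under these assumptions, every automorphism of $X$ preserves $X^\circ$.

Let $k\supset\C$ be a field and let $P$ be a $\ov G$-torsor over $k$. Twisting the conjugation action by $P$ gives a semisimple $k$-group $G_P$. The $k$-points of $G_P$ are the equivariant maps $P\to G_k$. Every $h\in\C[X]=\C[G^r]^G$ twists to a regular function on $G_P^r$, which is defined over $k$ and which we also denote by $h$.

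For $x\in X^\circ(k)$, let $P_x$ be the fiber of $R^\circ$ over $x$. The inclusion $P_x\to G_k^r$ is equivariant, so it defines a point
\begin{equation}\label{taut_e}
\rho_x\in G_{P_x}(k)^r\qquad\text{such that}\qquad h(\rho_x)=h(x)\quad\text{for all }h\in\C[X].
\end{equation}
Throughout, $K=\C(X)$ and $\eta\in X^\circ(K)$ is the generic point. We call
\[
H=G_{P_\eta}
\]
the \textbf{generic form} of $G$.

\subsection{Anisotropic groups have no poles}\label{pole_sec}

A connected semisimple $k$-group is \textbf{anisotropic} if it has no proper parabolic subgroup defined over $k$. This property is preserved by purely transcendental extensions of $k$, because a projective variety with a $k(t)$-point has a $k$-point. The following lemma is a well-known case of a theorem of Bruhat, Tits, and Rousseau; see \cite{Pr}. We include the short proof.

\begin{lemma}\label{bounded_lm}
If $k$ has characteristic zero and $E$ is an anisotropic semisimple $k$-group, then $E\big(k((t))\big)=E\big(k[[t]]\big)$.
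\end{lemma}

\begin{proof}
Let $g\in E(k((t)))$ and $O=\ov k[[t]]$. By the Cartan decomposition, $g=g_1\lambda(t)g_2$ with $g_1,g_2\in E(O)$ and $\lambda$ a cocharacter of $E_{\ov k}$. Let $Q\subset E(\ov k)$ be the image of
\[
E(O)\cap g\,E(O)\,g^{-1}
\]
under evaluation at $t=0$. Then $Q$ is the conjugate by $g_1(0)$ of the parabolic subgroup whose roots $\alpha$ satisfy $\langle\alpha,\lambda\rangle\leq 0$. By its definition, $Q$ is stable under $\mathrm{Gal}(\ov k/k)$, so it is defined over $k$. Since $E$ is anisotropic, $Q$ is the whole group. Therefore, $\lambda=0$ and $g\in E(O)\cap E(k((t)))=E(k[[t]])$.
\end{proof}

\begin{proposition}\label{constant_pr}
Let $\ov B$ be a smooth, projective, geometrically connected curve over a field $k\supset\C$, and let $B\subset\ov B$ be the complement of finitely many $k$-rational points. Let $x\colon B\to X^\circ_k$ be a $k$-morphism, viewed also as a point of $X^\circ(k(B))$. Suppose that
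\[
P_x\cong P\times_k k(B)
\]
for a $\ov G$-torsor $P$ over $k$ such that $G_P$ is anisotropic. Then $h(x)\in k$ for every $h\in\C[X]$.
\end{proposition}

\begin{proof}
By (\ref{taut_e}) and the assumption, there is $\rho\in G_P(k(B))^r$ such that $h(x)=h(\rho)$ for all $h\in\C[X]$. The completion of $k(B)$ at a point $b\in\ov B-B$ is $k((t))$. By Lemma~\ref{bounded_lm}, we have $\rho\in G_P(k[[t]])^r$, so $h(x)$ has no pole at $b$. Since $h(x)$ is regular on $B$, it is regular on $\ov B$. Hence it belongs to $k$.
\end{proof}

Note that the isomorphism of torsors is only required at the generic point of $B$.

\subsection{Anisotropy of the generic form}\label{aniso_sec}

\begin{lemma}\label{abelian_lm}
There is a finite abelian subgroup $A\subset\ov G$ that lies in no proper parabolic subgroup.
\end{lemma}

\begin{proof}
A finite subgroup of a proper parabolic subgroup lies in a Levi factor, whose center has positive dimension. Therefore, it suffices to find $A$ with $\mathfrak g^A=0$, where $\mathfrak g$ is the Lie algebra of $G$. Taking products, we may assume that $\ov G$ is simple. The subgroups below are classical.

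Suppose first that the Weyl group contains $-1$. Let $T\subset\ov G$ be a maximal torus, let $T[2]$ be its $2$-torsion, and let $n$ be an element of the normalizer of $T$ that acts by inversion. Then $n$ commutes with $T[2]$ and $n^2\in T[2]$, so $A=\langle T[2],n\rangle$ is finite and abelian. The character lattice of $T$ is the root lattice, and every root belongs to a basis of it. Hence no root is trivial on $T[2]$, and $\mathfrak g^{T[2]}=\mathrm{Lie}(T)$. Since $n$ acts on this space by $-1$, we get $\mathfrak g^A=0$.

The remaining types are $A_{d-1}$ with $d\geq 3$, $D_\ell$ with $\ell\geq 5$ odd, and $E_6$.
\begin{itemize}
\item In type $A_{d-1}$, let $a=\mathrm{diag}(1,\omega,\ldots,\omega^{d-1})$, with $\omega$ a primitive $d$-th root of unity, and let $b$ be the cyclic permutation matrix. They commute in $\PGL_d$ and act irreducibly on $\C^d$. Take $A=\langle a,b\rangle$.
\item In type $D_\ell$, take the image of the group of diagonal matrices $\mathrm{diag}(\epsilon_1,\ldots,\epsilon_{2\ell})\in\SO_{2\ell}$, with $\epsilon_i=\pm1$. It acts on $\mathfrak g$ by the nontrivial characters $\epsilon_i\epsilon_j$, $i<j$.
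\item In type $E_6$, there is a homomorphism $\SL_3^3\to\ov G$ under which
\[
\mathfrak g=\mathfrak{sl}_3^{\oplus 3}\oplus W\oplus W^*,\qquad W=\C^3\otimes\C^3\otimes\C^3 .
\]
Let $a,b,\omega$ be as above with $d=3$. The element $(\omega,\omega,\omega)$ acts trivially on $\mathfrak g$. Therefore, the images of $(\omega,1,1)$, $(a,a,a)$, and $(b,b,b)$ generate a finite abelian group $A$. The first generator fixes exactly $\mathfrak{sl}_3^{\oplus3}$, and the other two have no common nonzero fixed vector there.\qedhere
\end{itemize}
\end{proof}

\begin{proposition}\label{aniso_pr}
The generic form $H$ is anisotropic over $K$.
\end{proposition}

\begin{proof}
A proper parabolic $K$-subgroup of $H$ is a $K$-point of the twist of $G/Q$ by $P_\eta$, for some proper parabolic subgroup $Q\subset G$. Equivalently, it is an equivariant rational map
\[
R\dashrightarrow G/Q.
\]
We use the following result of Koll\'ar and Szab\'o \cite[Prop.~A.2]{KS}: if a finite abelian group fixes a smooth point of a complex variety, and that variety admits an equivariant rational map to a complete variety, then the latter has a fixed point too. The group $A$ of Lemma~\ref{abelian_lm} fixes the smooth point $(1,\ldots,1)\in R$. Hence it fixes a point of $G/Q$, so it lies in a proper parabolic subgroup. This is a contradiction.
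\end{proof}

\section{Automorphisms of the $\SL(d,\C)$ character varieties}

In this section, $G=\SL_d$. In Section~\ref{brauer_sec}, we describe the cohomology class that determines the torsors $P_x$. In Sections~\ref{family_sec} and~\ref{integral_sec}, we use it to prove Theorems~\ref{discrete_th} and~\ref{integral_th}.

\subsection{The Brauer class of the smooth locus}\label{brauer_sec}

We refer to \cite{GS} for the standard facts on central simple algebras. Over a field $k\supset\C$, the $\PGL_d$-torsors correspond to the central simple algebras of degree $d$. Such an algebra is determined up to isomorphism by its class in $H^2(k,\mu_d)\subset\Br(k)$.

For $x\in X^\circ(k)$, let $D_x$ be the algebra corresponding to $P_x$. Then $G_{P_x}$ is the group $\SL_1(D_x)$ of elements of reduced norm one, and (\ref{taut_e}) is a representation
\[
\rho_x\colon F_r\lra \SL_1(D_x).
\]
Up to sign, the coefficients of the reduced characteristic polynomial of $\rho_x(\gamma)$ are the $c_{i,\gamma}(x)$. The algebra $D=D_\eta$ consists of the equivariant rational maps $R\dashrightarrow M_d$. By Proposition~\ref{aniso_pr}, it is a division algebra.

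Let
\[
\delta\in H^2(X^\circ,\mu_d)
\]
be the obstruction to lifting $R^\circ\to X^\circ$ to an $\SL_d$-torsor. The class of $D_x$ is $x^*\delta$. Here and below, we identify the \'etale and singular cohomology of complex varieties with finite coefficients. The next lemma is known; see \cite{FLR} for more general results.

\begin{lemma}\label{homotopy_lm}
If $(d,r)\neq(2,2)$, then $X^\circ$ is simply connected, and $H^2(X^\circ,\mu_d)$ is cyclic of order $d$ with generator $\delta$.
\end{lemma}

\begin{proof}
The tuples preserving a given $j$-plane have codimension $rj(d-j)$ in $R$, and the $j$-planes form a family of dimension $j(d-j)$. Therefore, $R-R^\circ$ has complex codimension at least $(r-1)(d-1)\geq 2$. It follows that $\pi_i(R^\circ)=\pi_i(R)=0$ for $i=1,2$. The homotopy sequence of $R^\circ\to X^\circ$ gives $\pi_1(X^\circ)=0$ and an isomorphism
\[
\pi_2(X^\circ)\lra\pi_1(\PGL_d)=\mu_d .
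\]
By the Hurewicz theorem, $H^2(X^\circ,\mu_d)=\Hom(\pi_2(X^\circ),\mu_d)$, and $\delta$ corresponds, up to sign, to this isomorphism.
\end{proof}

\subsection{Families of automorphisms (Proof of Theorem~\ref{discrete_th})}\label{family_sec}

We begin with (1). Any two nonempty affine open subsets of $S$ meet, and any two points of an irreducible affine variety lie in the image of a smooth connected affine curve. Therefore, we may assume that $S$ is such a curve $C$. Fix $c_0\in C$. After composing with $f_{c_0}^{-1}$, we may also assume that $f_{c_0}=\mathrm{id}$.

By Theorem~\ref{smooth_th}, $f$ restricts to a morphism
\[
f\colon X^\circ\times C\lra X^\circ .
\]
The curve $C$ is homotopy equivalent to a wedge of circles, and $H^1(X^\circ,\mu_d)=0$ by Lemma~\ref{homotopy_lm}. By the K\"unneth formula, restriction to $X^\circ\times\{c_0\}$ is an isomorphism
\[
H^2(X^\circ\times C,\mu_d)\lra H^2(X^\circ,\mu_d).
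\]
The map $f$ and the projection $\mathrm{pr}\colon X^\circ\times C\to X^\circ$ agree on $X^\circ\times\{c_0\}$. Hence
\begin{equation}\label{delta_e}
f^*\delta=\mathrm{pr}^*\delta .
\end{equation}

Let $B=C_K$ be the generic fiber of $\mathrm{pr}$. Its points at infinity are $K$-rational, because they are defined over $\C$. The restriction of $f$ to $B$ is a $K$-morphism $x\colon B\to X_K^\circ$. Restricting (\ref{delta_e}) to the generic point of $B$ gives
\[
D_x\cong D\otimes_K K(B),\qquad\text{that is,}\qquad P_x\cong P_\eta\times_K K(B).
\]
By Propositions~\ref{constant_pr} and~\ref{aniso_pr}, we have $f^*h\in K$ for every $h\in\C[X]$. In other words, $f_c$ does not depend on $c$. This proves (1).

For (2), note that the morphisms $X\to X$ of degree at most $m$ form an affine algebraic set $Z$. Indeed, they are the tuples $(\varphi^*h_1,\ldots,\varphi^*h_s)$ in a finite dimensional vector space that satisfy the relations among the $h_i$. There is a universal morphism $X\times Z\to X\times Z$ over $Z$, and the set of points of $Z$ over which it is an isomorphism is constructible by \cite[9.6.1]{EGA}. This set is a finite union of irreducible locally closed subsets. By (1), each of them is a point. \qed

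\begin{remark}
For $(d,r)=(2,2)$, the algebra $D$ is still a division algebra. The argument fails because the reducible characters form a hypersurface in $X=\C^3$, which automorphisms need not preserve.
\end{remark}

\subsection{Gauss norms (Proof of Theorem~\ref{integral_th})}\label{integral_sec}

We now replace the order of a pole with a non-archimedean absolute value on the coefficients. The leading term of a matrix-valued function is then its reduction to the residue field. Therefore, we need the division property in every characteristic.

\begin{lemma}\label{det_lm}
Let $\kappa$ be an algebraically closed field of any characteristic. If $u\colon \SL_{d,\kappa}^r\to M_{d,\kappa}$ is a nonzero conjugation-equivariant morphism, then the function $\det u$ is nonzero.
\end{lemma}

\begin{proof}
There are a field $L\supset\kappa$ and a central division algebra $\Delta$ of degree $d$ over $L$; for instance, take Amitsur's generic division algebra \cite{Sa}. The algebra $\Delta$ is a twist of $M_d$ by a $\PGL_d$-torsor. By equivariance, $u$ twists to a nonzero $L$-morphism
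\[
u_\Delta\colon \SL_1(\Delta)^r\lra\Delta,
\]
and $\det u$ twists to $\Nrd\circ u_\Delta$. The rational points of a connected reductive group over an infinite field are Zariski dense \cite[Cor.~18.3]{Bo2}. Hence $u_\Delta$ has a nonzero value at some $L$-point. This value is an element of a division algebra, so its reduced norm is nonzero.
\end{proof}

Let $|\cdot|\colon\C\to\R_{\geq0}$ be a non-archimedean absolute value, and let $\kappa$ be its residue field, which is algebraically closed. The ring $\Z[R]$ of integer polynomials in the matrix entries, modulo the relations $\det=1$, is a free $\Z$-module. Fix a basis of it. For $h\in\C[R]$, let $|h|$ be the largest absolute value of a coefficient of $h$ in this basis. Since $\kappa[R]$ is a domain, this norm is multiplicative. It therefore extends to an absolute value on $\C(R)$, which restricts to one on $K$. Let $\widehat K$ be the completion of $K$. For $u\in D\subset M_d(\C(R))$, let $\|u\|$ be the largest absolute value of an entry of $u$.

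\begin{lemma}\label{gauss_lm}
We have $|\det u|=\|u\|^d$ for all $u\in D$, and $D\otimes_K\widehat K$ is a division algebra.
\end{lemma}

\begin{proof}
Let $u\in D$ be nonzero. The ring $\C[R]$ is factorial with constant units, and $G$ is connected with no nontrivial characters. Therefore, the polar divisor of $u$ is defined by an invariant function. Multiplying $u$ by an element of $K^*$ rescales both sides of the desired identity by the same factor. Hence we may assume that $u$ is regular and that $\|u\|=1$. The reduction of $u$ is then a nonzero equivariant morphism over $\kappa$. By Lemma~\ref{det_lm}, its determinant is nonzero, so $|\det u|=1$. This proves the identity.

The norm $\|\cdot\|$ is submultiplicative, and it is bounded by a multiple of the maximum norm in any $K$-basis of $D$. Therefore, it extends by continuity to a submultiplicative seminorm on $D\otimes_K\widehat K$ that satisfies $|\Nrd(u)|=\|u\|^d$. The elements of seminorm zero form a proper two-sided ideal of a simple algebra, so this ideal is zero. Hence every nonzero element has nonzero reduced norm and is invertible.
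\end{proof}

\noindent\textbf{Proof of Theorem~\ref{integral_th}.}
Let $\varphi\in\Aut(X)$ and $x=\varphi\circ\eta\in X^\circ(K)$. By Theorem~\ref{smooth_th} and Lemma~\ref{homotopy_lm}, we have $\varphi^*\delta=j\delta$ for some integer $j$ prime to $d$. Therefore, $D_x$ and $D$ generate the same subgroup of $\Br(K)$. Their extensions to $\widehat K$ have the same splitting fields, and hence the same index. By Lemma~\ref{gauss_lm}, $D_x\otimes_K\widehat K$ is a division algebra.

For $\gamma\in F_r$, the reduced characteristic polynomial of $\rho_x(\gamma)$ is thus a power of an irreducible polynomial over the complete field $\widehat K$. All of its roots have the same absolute value, and their product is $\Nrd(\rho_x(\gamma))=1$. Hence they all have absolute value one, and
\[
|\varphi^*c_{i,\gamma}|=|c_{i,\gamma}(x)|\leq 1 .
\]

We conclude that every coefficient of $\varphi^*c_{i,\gamma}$ in the chosen basis of $\Z[R]$ has absolute value at most one, for every non-archimedean absolute value on $\C$. If $z\in\C$ is not an algebraic integer, there is a non-archimedean absolute value on $\Q(z)$ with $|z|>1$, and it extends to $\C$. Therefore, all of these coefficients are algebraic integers. \qed

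\section{Arbitrary semisimple groups}

We return to a general $G$. In Section~\ref{line_sec}, we replace the identity (\ref{delta_e}) with two known results about torsors on rational curves. In Section~\ref{equiv_sec}, we study equivariant maps, for which no such input is needed.

\subsection{Group actions and cylinders (Proof of Theorem~\ref{general_th})}\label{line_sec}

A torsor over a $k$-scheme is \textbf{constant} if it is the pullback of a torsor over $k$.

\begin{theorem}[\cite{RR}, \cite{CGP}]\label{torsor_th}
Let $k$ be a field of characteristic zero, and let $E$ be a connected reductive $k$-group.
\begin{enumerate}
\item[(a)] Every $E$-torsor over $\A^1_k$ is constant.
\item[(b)] Every $E$-torsor over $\G_{m,k}$ becomes constant after pullback by $t\mapsto t^e$, for some $e\geq1$.
\end{enumerate}
\end{theorem}

Part (a) is the theorem of Raghunathan and Ramanathan. Their hypothesis that the torsor is trivial over $\A^1_{\ov k}$ always holds in characteristic zero. For (b), Chernousov, Gille, and Pianzola prove that every torsor over $\G_{m,k}$ is a loop torsor. This means that it comes from a continuous cocycle of $\pi_1(\G_{m,k})=\widehat\Z(1)\rtimes\mathrm{Gal}(\ov k/k)$ with values in $E(\ov k)$. Such a cocycle is trivial on $e\widehat\Z(1)$ for some $e$, which gives (b).

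\medskip
\noindent\textbf{Proof of Theorem~\ref{general_th}.}
A connected linear algebraic group is generated by subgroups isomorphic to $\G_a$ or $\G_m$. Therefore, for (1), it suffices to consider an action of $C=\G_a$ or $C=\G_m$. By Theorem~\ref{smooth_th}, the action preserves $X^\circ$. The orbit map of $\eta$ is then a $K$-morphism
\[
x\colon C_K\lra X^\circ_K
\]
that sends the identity element to $\eta$. If $C=\G_m$, we may precompose the action with the surjection $t\mapsto t^e$; this does not affect whether it is trivial. By Theorem~\ref{torsor_th}, we may thus assume that $x^*R^\circ$ is constant. Its fiber at the identity element is $P_\eta$. By Propositions~\ref{constant_pr} and~\ref{aniso_pr}, the map $x$ is constant, so the action is trivial.

For (2) and (3), we first prove the following claim: \emph{if $U\times\A^1$ is a cylinder in $X\times\A^n$, with $n\geq0$, then $\C[X]\subset\C(U)$.}

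After shrinking $U$, we may assume that it is smooth. The cylinder then lies in $X^\circ\times\A^n$ by Theorem~\ref{smooth_th}. Let $k=\C(U)$. Projection to $X^\circ$ defines a $k$-morphism $x\colon\A^1_k\to X^\circ_k$. By Theorem~\ref{torsor_th}(a), the torsor $x^*R^\circ$ is the pullback of a torsor $P$ over $k$. The function field
\[
L=k(\A^1)=\C(X\times\A^n)
\]
is a purely transcendental extension of $K$, and $(G_P)_L\cong H_L$. By Proposition~\ref{aniso_pr}, the group $H_L$ is anisotropic. Hence so is $G_P$, and the claim follows from Proposition~\ref{constant_pr}.

For $n=0$, the claim contradicts $\dim U<\dim X$. This proves (2).

For (3), write $\C[X][t_1,\ldots,t_n]=\C[Y][s_1,\ldots,s_n]$. Each coordinate $s_i$ presents $X\times\A^n$ as a cylinder. By the claim, the elements of $\C[X]$ do not depend on any $s_i$, so $\C[X]\subset\C[Y]$. This extension is algebraic because $\dim X=\dim Y$. Since $\C[X]$ is algebraically closed in $\C[X][t_1,\ldots,t_n]$, we get $\C[X]=\C[Y]$. \qed

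\subsection{Equivariant maps (Proof of Theorem~\ref{equivariant_th})}\label{equiv_sec}

The equivariant morphisms $R\to G$ of degree at most $m$ form an affine algebraic set. If this set is infinite, there are a smooth connected affine curve $C$ and an equivariant morphism
\[
u\colon R\times C\lra G
\]
that depends nontrivially on the second variable. Its restriction to $P_\eta\times C$ descends to a $K$-morphism $C_K\to H$. By Lemma~\ref{bounded_lm} and Proposition~\ref{aniso_pr}, this morphism extends over the points at infinity of $C_K$. Since $H$ is affine, it is constant. This is a contradiction, and the first statement follows.

If $G=\SL_d$ and $u\colon R\to G$ is equivariant, Lemma~\ref{gauss_lm} gives $\|u\|^d=|\det u|=1$ for every non-archimedean absolute value on $\C$. As at the end of Section~\ref{integral_sec}, the coefficients of $u$ are algebraic integers. \qed

\medskip
The following example shows that the algebraic integers in Theorems~\ref{integral_th} and~\ref{equivariant_th} cannot be replaced with $\Z$.

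\begin{example}\label{cyclotomic_ex}
Let $\zeta$ be a primitive $N$-th root of unity, with $N\geq3$. For $(a,b)\in\SL_2^2$, let
\[
u_\zeta(a,b)=(a-\zeta)\,ba^Nb^{-1}\,(a-\zeta)^{-1}
=1+(a-\zeta)\,b\,(a^N-1)\,b^{-1}(a-\zeta)^{-1}.
\]
We have $\det(a-\zeta)=-\zeta\,(\tr\, a-\zeta-\zeta^{-1})$. This function defines a reduced hypersurface on which $a^N=1$, so it divides every entry of $a^N-1$. Therefore, $u_\zeta$ is an equivariant morphism $\SL_2^2\to\SL_2$.

Complex conjugation of the coefficients sends $u_\zeta$ to $u_{\zeta^{-1}}$. If these maps were equal, then $(a-\zeta^{-1})^{-1}(a-\zeta)$ would commute with every conjugate of $a^N$. This is impossible for a general $a$, since both matrices have distinct eigenvalues. Hence $u_\zeta$ is not defined over $\R$. Neither is the automorphism of $X_3(\SL_2)$ induced by
\[
(a,b,c)\longmapsto\big(a,\,b,\,c\,u_\zeta(a,b)\big),
\]
because the function $\tr(c\,u_\zeta(a,b))$ determines $u_\zeta$.
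\end{example}

The example depends on a hypersurface in $R$ along which a nontrivial word becomes the identity. We do not know of such a hypersurface for $d\geq3$, which suggests the following question.

\begin{question}\label{word_q}
For $d\geq3$, is every equivariant morphism $\SL_d^r\to\SL_d$ the product of a word map and a central element? Does the image of $\Out(F_r)$ have finite index in $\Aut(X_r(\SL_d))$?
\end{question}

\end{document}
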